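# Order independence in infinite games: mixed dominance, the weakest hypothesis, and complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apt proved that four versions of iterated strict dominance by mixed strategies coincide, and that the order of elimination is irrelevant, under a hypothesis MD on all transfinite elimination sequences. He asked which games satisfy it. We prove it for all compact games whose payoffs are upper semicontinuous in the player's own strategy. More generally, we prove it under a finite-intersection condition that requires no given topology or measurable structure. For pure dominance, mixed dominance and rationalizability, we also identify the weakest player-by-player hypothesis for order independence. Finally, we show that order independence of countable two-player games is $\mathbf\Pi^1_2$-complete.

## 1. Setting

A game has at least two players, nonempty strategy sets $T_i$, and real payoff functions $p_i$. The *sections* of player $i$ are the functions $p_i(\cdot,y)$ for $y\in T_{-i}$. A *restriction* is a tuple $S=(S_i)$ with $S_i\subseteq T_i$. We write $mf=\int f\,dm$.

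For $A\subseteq T_i$, let $\Delta(A)$ be the set of countably additive probabilities on the σ-algebra on $A$ generated by the sections. We require the positive part of each section to be integrable, so expected payoffs lie in $[-\infty,\infty)$. Theorem 1(c) also treats Radon measures.

Let $x\in T_i$, $A\subseteq T_i$, and let $B\subseteq T_{-i}$ be a nonempty product set. We consider three meanings of "$x$ is *beaten by $A$ on $B$*".

- **PURE:** some $a\in A$ has $p_i(a,y)>p_i(x,y)$ for all $y\in B$.
- **MIX:** some $m\in\Delta(A)$ has $p_i(m,y)>p_i(x,y)$ for all $y\in B$.
- **NBR:** for every belief $\mu$ on $B$, some $a\in A$ has $p_i(a,\mu)>p_i(x,\mu)$.

For NBR, the beliefs on $B$ form a prescribed set of probabilities on $B$ with finite expected payoffs. This set contains the point masses and grows with $B$, which is Apt's property A.

By convention, every strategy is beaten on $B=\emptyset$. Each criterion is *monotone*: being beaten is preserved when $A$ grows or $B$ shrinks.

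Let $U_i(B)$ be the set of strategies not beaten by $T_i$ on $B$. The global and local operators are

$$G(S)_i=U_i(S_{-i}),\qquad L(S)_i=\{x\in T_i: x\text{ is not beaten by }S_i\text{ on }S_{-i}\}.$$

Put $\bar G(S)=G(S)\cap S$ and $\bar L(S)=L(S)\cap S$. These are the four operators of Apt [1]. Their iterates start at $T=(T_i)$ and take intersections at limit ordinals. Our convention differs from his only for the non-contracting local dominance operators when $S_i=S_{-i}=\emptyset$, where his definition restores all of $T_i$.

An *elimination sequence* is an ordinal-indexed sequence with

$$S^0=T,\qquad \bar L(S^\alpha)\subseteq S^{\alpha+1}\subseteq S^\alpha,$$

and intersections at limits. Its terms are called *reachable*. An *outcome* is a reachable $S$ with $\bar L(S)=S$. Every sequence can be continued to an outcome. The game is *order independent* if it has only one outcome. After idle steps are deleted, this is Apt's definition by relaxations of $\bar L$.

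## 2. Previous results

Apt [1, Theorems 3, 5 and 8] proves order independence and equality of the iterates of the four operators under the following hypotheses.

- For NBR, property **B**: every belief has a best response.
- For PURE and MIX, properties **D** and **MD** respectively: at every reachable $S$, a strategy beaten by $T_i$ on $S_{-i}$ is beaten by $S_i$ on $S_{-i}$.

He reports that finite games satisfy MD, and writes: "The question remains for which games property MD(α) holds" [1, §10].

**Pure dominance.** Call a game *compact own-usc* if the $T_i$ are compact Hausdorff and all sections are upper semicontinuous (usc). Dufwenberg and Stegeman [4] proved uniqueness of nonempty outcomes reached in at most $\omega$ steps in such games. Chen, Long and Luo [2] proved order independence of the global procedure in all games. Luo, Qian and Qu [9] gave abstract sufficient conditions along elimination paths.

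Crescenzi [3] characterizes agreement of the local and global procedures by conditions on reachable restrictions, and verifies them for compact own-usc games. He also shows that order independence is strictly weaker than this agreement. His results concern pure dominance only.

**Mixed dominance.** Echenique and Friedenberg [5] study maximal-speed elimination in compact metric games with jointly continuous payoffs. They replace dominated strategies by dominating mixtures using a measurable kernel.

Patriche's preprint [12] announces uniqueness theorems for mixed dominance, in a framework of compact metric spaces and sequences of length at most $\omega$. Its last lemma in §4.1 asserts that a purely dominated strategy has a pure dominator that no mixture dominates. This fails for the payoff rows $(0,0),(1,1),(3,0),(0,3)$. We do not use that preprint.

Manili [10, 11] studies order independence for rationalizability and gives sufficient conditions for local and global procedures to agree, including for mixed dominance. I rely on the description of these two papers in [3] and have not compared their hypotheses with mine.

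## 3. New results

Call a family $F$ of real functions on a set $X$ *level-compact* if every collection of sets $\{f\ge r\}$, with $f\in F$ and $r\in\mathbb R$, that has the finite intersection property has nonempty intersection. A game is *level-compact* if each player's family of sections is.

Compact own-usc games are level-compact. So are games on noncompact Hausdorff spaces whose sections have compact upper level sets. No continuity or measurability in the opponents' strategies is required.

**Theorem 1.** *Consider MIX in a level-compact game.*

*(a) If $x\in T_i$ is strictly dominated on $B\neq\emptyset$ by a mixed strategy, then it is strictly dominated on $B$ by a mixed strategy that gives probability one to a measurable subset of $U_i(B)$.*

*(b) MD holds at every reachable restriction with nonempty strategy sets. The four operators have the same iterates at every ordinal, and the game is order independent.*

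*(c) Suppose the $T_i$ are completely regular Hausdorff and all upper level sets of sections are compact, as in any compact own-usc game. Then (a) and (b) also hold when $\Delta(A)$ means the Radon probabilities on the subspace $A$. The iterates are the same under both conventions.*

Thus the hypothesis of Apt's mixed-dominance theorem can be dropped for all these games. The theorem allows arbitrary transfinite orders of elimination and nonmeasurable sets of survivors.

For any of the three criteria, call $p_i$ *grounded* if, for every nonempty product set $B$, every $x\notin U_i(B)$ is beaten by $U_i(B)$ on $B$. This condition refers neither to elimination sequences nor to the other players' payoffs.

**Theorem 2.** *Fix PURE, MIX or NBR.*

*(a) If every $p_i$ is grounded, then the four operators agree at every reachable restriction, their iterates coincide, and the game is order independent.*

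*(b) If $p_i$ is not grounded, the other players can be given $\{0,1\}$-valued payoffs, each depending only on that player's own strategy, so that the game is not order independent.*

The payoffs in (b) are themselves grounded. So groundedness is the weakest player-by-player hypothesis that admits these trivial payoffs and guarantees order independence. Part (a) adapts the familiar undominated-dominator argument [1, 3, 4]. The converse is what we add.

For individual games we determine the exact complexity. Let $\mathcal G$ be the space of two-player games with strategy sets $\mathbb N$ and payoffs in $\mathbb Q\cap[-3,3]$. As a countable product of countable discrete spaces, it is Polish.

**Theorem 3.** *For PURE, for MIX, and for NBR with all probability distributions as beliefs, the set of order independent games in $\mathcal G$ is $\mathbf\Pi^1_2$-complete.*

Hence no Borel, analytic, coanalytic or even $\mathbf\Sigma^1_2$ condition on the payoffs is necessary and sufficient for order independence.

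## 4. Proof of Theorem 2

**(a)** This part uses only monotonicity of the criterion.

Let $S$ be reachable. A strategy in $T_i\setminus S_i$ was beaten at an earlier stage, so it is beaten by $T_i$ on $S_{-i}$. Hence $U_i(S_{-i})\subseteq S_i$. By groundedness, a strategy is then beaten by $T_i$ on $S_{-i}$ if and only if it is beaten by $S_i$ on $S_{-i}$. Thus

$$L(S)=G(S)\subseteq S.$$

So the four operators agree at $S$. The iterates of $\bar L$ are reachable, so all four sequences of iterates coincide by transfinite induction.

Every outcome $W$ therefore satisfies $G(W)=W$. Take any elimination sequence. If $W\subseteq S^\alpha$, then

$$W=G(W)\subseteq G(S^\alpha)=\bar L(S^\alpha)\subseteq S^{\alpha+1}.$$

Inclusion also passes to limits, so $W$ lies in every reachable restriction. Any two outcomes thus contain each other.

**(b)** Choose $B=\prod_{j\ne i}B_j\neq\emptyset$ and $x\notin U:=U_i(B)$ such that $x$ is not beaten by $U$ on $B$.

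We claim that $x$ is not beaten by $U\cup\{x\}$ on $B$. This is clear for PURE and NBR. For MIX, suppose $m\in\Delta(U\cup\{x\})$ dominates $x$.

- If $\{x\}$ is measurable, then $m\{x\}<1$, and conditioning on $U$ gives a dominator in $\Delta(U)$.
- Otherwise, measurable sets are determined by their traces on $U$. So $m$ induces an element of $\Delta(U)$ with the same payoffs.

Both cases contradict the choice of $x$.

Give each $j\ne i$ the payoff $\mathbf 1_{B_j}(s_j)$, and first remove all the sets $T_j\setminus B_j$. Removing $T_i\setminus(U\cup\{x\})$ next gives an outcome containing $x$. Removing $x$ instead leads to an outcome without it. ∎

**Comparison with property B.** For NBR, property B implies groundedness, since best responses to beliefs on $B$ belong to $U_i(B)$. The converse fails. Take two columns, mixed beliefs, and the rows $(\cos\theta,\sin\theta)$ for $\theta\in[0,\pi/2]\setminus\{\pi/4\}$. Every row is a best response to some belief and each column has a best response, so the payoff is grounded. But the uniform belief has no best response.

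## 5. Proof of Theorem 1

The natural approach is to take an optimal dominating mixture and replace each dominated strategy in it by a dominator. However, the dominated set need not be measurable, and we have no measurable choice of dominators. We avoid both difficulties by working with finitely many sections at a time.

### 5.1 Two lemmas

Let $F$ be a family of real functions on a nonempty set $X$, and put $\hat x=(f(x))_{f\in F}$. For finite $J\subseteq F$, define

$$C_J=\operatorname{cl}\big(\operatorname{conv}\{\hat x|_J:x\in X\}-\mathbb R_+^J\big),$$

and let

$$C(X,F)=\{v\in\mathbb R^F: v|_J\in C_J\text{ for every finite }J\}.$$

These sets are closed, convex and downward closed. They are analogues of the closed risk sets in the decision theory of Wald and Le Cam.

An integrable random vector with values in a closed convex subset of $\mathbb R^J$ has its mean in that set. Hence $(mf)_{f\in F}\in C(X,F)$ for every probability $m$ that makes all $f\in F$ integrable.

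For $g\in F$, let $e_g$ be the corresponding unit vector and put

$$D_g=\{x\in X:\hat x+te_g\in C(X,F)\text{ for some }t>0\}.$$

**Lemma 1.** *Let $m$ be a probability on a σ-algebra on $X$ such that every $f\in F$ is integrable. Put $u=(mf)_{f\in F}$. If $u+te_g\notin C(X,F)$ for all $t>0$, then $D_g$ is contained in a measurable $m$-null set.*

*Proof.* Fix $t>0$. Let $a$ be the outer measure of $A_t=\{x:\hat x+te_g\in C(X,F)\}$. For finite $J\ni g$, the set

$$E_J=\{x:(\hat x+te_g)|_J\in C_J\}$$

is measurable and contains $A_t$. So $m(E_J)\ge a$.

The random vector $(\hat x+t\mathbf 1_{E_J}(x)e_g)|_J$ takes all its values in $C_J$. Its mean $(u+t\,m(E_J)e_g)|_J$ therefore lies in $C_J$. By downward closure, $(u+ta\,e_g)|_J\in C_J$.

The last statement also holds when $g\notin J$, since $u\in C(X,F)$. Hence $u+ta\,e_g\in C(X,F)$, which forces $a=0$. Finally, $D_g=\bigcup_{k\ge1}A_{1/k}$. ∎

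We use two standard facts about a compact Hausdorff space $Z$ [6, Chapter 7]. The set $\mathcal P(Z)$ of Radon probabilities is weak\* compact. For usc $h:Z\to[-\infty,\infty)$, we have $\mu h=\inf\{\mu c:c\text{ continuous},\ c\ge h\}$, so $\mu\mapsto\mu h$ is usc.

**Lemma 2.** *Let $Z$ be compact Hausdorff and let $\iota:X\to Z$ be any map. Suppose each $f\in F$ equals $h_f\circ\iota$ for a usc function $h_f:Z\to[-\infty,\infty)$. Then for each $v\in C(X,F)$ there is $\mu\in\mathcal P(Z)$ with $\mu h_f\ge v_f$ for all $f\in F$.*

*Proof.* The sets $\{\mu:\mu h_f\ge v_f-\varepsilon\}$, for $f\in F$ and $\varepsilon>0$, are closed. By the definition of $C(X,F)$, any finitely many of them contain a common finitely supported measure on $\iota(X)$. Compactness gives a measure in all of them. ∎

### 5.2 Realizing payoff vectors by mixed strategies

The maximal-measure argument below borrows the idea of the Bishop–de Leeuw theorem; see [13].

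**Lemma 3.** *Let $F$ be level-compact on $X$, let $\emptyset\neq F'\subseteq F$, and let $v\in C(X,F')$. Then every $f\in F$ is bounded above, and some probability $m$ on $\sigma(F)$ satisfies $mf\ge v_f$ for all $f\in F'$.*

*If $X$ is completely regular Hausdorff and all the sets $\{f\ge r\}$ are compact, then some Radon probability on $X$ satisfies the same inequalities.*

*Proof.* If $f$ were unbounded above, the sets $\{f\ge k\}$ would contradict level-compactness.

*The Radon case.* Extend each $f\in F'$ to the Stone–Čech compactification $\beta X$ by the value $-\infty$ off $X$. The extension $h_f$ is usc, because its upper level sets are compact. Lemma 2 gives $\mu\in\mathcal P(\beta X)$ with $\mu h_f\ge v_f>-\infty$. So $\mu$ is concentrated on the σ-compact set $\{h_f>-\infty\}=X$. Restrict it to $X$.

*The general case.* Let $K$ be the closure of $\{\hat x:x\in X\}$ in the compact Hausdorff space $\prod_{f\in F}[-\infty,\sup f]$. By Lemma 2, some $\mu_0\in\mathcal P(K)$ satisfies $\int z_f\,d\mu_0(z)\ge v_f$ for $f\in F'$. We improve this measure and then transfer it to $X$.

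*Step 1: a maximal measure.* Let $H$ be the family of continuous real functions

$$h_{f,k}(z)=\max(z_f,-k)\qquad(f\in F,\ k\in\mathbb N)$$

on $K$. Write $\mu\preceq\nu$ if $\mu h\le\nu h$ for all $h\in H$. The sets $\{\nu:\mu\preceq\nu\}$ are closed in $\mathcal P(K)$, so every chain has an upper bound. Zorn's lemma gives a maximal $\mu\succeq\mu_0$. Letting $k\to\infty$, monotone convergence gives

$$\int z_f\,d\mu\ge v_f\qquad(f\in F').$$

By Lemma 2 applied to $(K,H)$, every vector in $C(K,H)$ lies below $(\nu h)_{h\in H}$ for some $\nu\in\mathcal P(K)$. By maximality, $\mu$ therefore satisfies the hypothesis of Lemma 1 for every $h\in H$. So each set $D_h\subseteq K$, formed with respect to $(K,H)$, is contained in a $\mu$-null set.

*Step 2: a map from $K$ to $X$.* Fix $z\in K$. Since $z$ lies in the closure of the vectors $\hat x$, the sets $\{f\ge r\}$ with $f\in F$ and $r<z_f$ have the finite intersection property. Choose $\varphi(z)\in X$ in all of them. Then

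$$f(\varphi(z))\ge z_f\qquad\text{for all }f\in F.$$

*Step 3: this map is automatically measurable.* Fix $f\in F$ and suppose $f(\varphi(z))>z_f$. Put $z'=\widehat{\varphi(z)}\in K$. Then $h(z')\ge h(z)$ for all $h\in H$, with strict inequality for $h=h_{f,k}$ when $k$ is large. Hence $z\in\bigcup_kD_{h_{f,k}}$.

By Step 1, for each $f$ we thus have $f(\varphi(z))=z_f$ outside a $\mu$-null set. So every $f\circ\varphi$ is measurable for the completion of $\mu$. This says that $\varphi$ is measurable from that completion to $(X,\sigma(F))$.

The image measure $m$ satisfies $mf=\int z_f\,d\mu\ge v_f$ for all $f\in F'$. ∎

### 5.3 Completing the proof

The following argument applies to both conventions for mixed strategies.

Let $X=T_i$, let $F$ be the family of all sections, and let $F'$ consist of the sections indexed by $B$. Fix $g\in F'$. Form $\hat x$, $C=C(X,F')$ and $D_g$ with respect to $F'$.

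Suppose a mixture strictly dominates a strategy $x'$ on $B$. Its payoff vector $v'$ on $F'$ is finite, lies in $C$, and satisfies

$$v'\ge\hat x'+(v'_g-g(x'))e_g,\qquad v'_g-g(x')>0.$$

By downward closure,

$$X\setminus U_i(B)\subseteq D_g.\tag{1}$$

Now let $v\in C$ be the payoff vector of a mixture that dominates the given strategy $x$. The set $\{t\ge0:v+te_g\in C\}$ is nonempty and closed. It is bounded because $g$ is bounded above. Let $t^*$ be its maximum.

Lemma 3 gives a mixed strategy $m$ whose payoff vector $u=(mf)_{f\in F'}$ satisfies $u\ge v+t^*e_g$. In particular, every $f\in F'$ is integrable, and $m$ strictly dominates $x$ on $B$.

If $u+te_g\in C$ for some $t>0$, then $v+(t^*+t)e_g\in C$, contradicting the choice of $t^*$. So Lemma 1 applies. Together with (1), it gives a measurable set $E\subseteq U_i(B)$ with $m(E)=1$. This proves (a).

The formula $A\cap U_i(B)\mapsto m(A\cap E)$, for measurable $A\subseteq X$, defines an element of $\Delta(U_i(B))$ with the same payoffs as $m$. It is Radon if $m$ is. Thus $p_i$ is grounded.

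MIX is monotone under either convention, since measures can be pushed forward along inclusions. So Theorem 2(a) applies and gives (b). In particular, MD follows from $L(S)=G(S)$.

Finally, by Lemma 3, under either convention $x\notin U_i(B)$ if and only if some $v\in C$ exceeds $\hat x$ in every coordinate. The two conventions therefore give the same operator $G$, and hence the same iterates. This proves (c). ∎

## 6. Sharpness of Theorem 1

In Examples 1–3 there are two players, and player 2 has a constant payoff.

**Example 1: upper semicontinuous preferences do not suffice.** Take two columns and the rows

$$a=(0,1),\qquad b=(2,-2),\qquad v_k=\Big(1-\frac1k,\ \frac1{2k}\Big)\quad(k\ge3).$$

Topologize the rows so that $v_k\to b$ and all points other than $b$ are isolated. This space is compact and metrizable. For each section $f$ and row $x$, the set $\{f\ge f(x)\}$ is finite or contains $b$, so it is closed.

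The rows $a$ and $b$ are undominated. The row $v_k$ is dominated by $ta+(1-t)v_{k+1}$ with $t=1/(2k^2)$. No mixture $(2t,1-3t)$ of $a$ and $b$ dominates $v_3=(2/3,1/6)$. So both $\{a,b\}$ and $\{a,b,v_3\}$ occur as the row sets of outcomes under MIX.

**Example 2: atomless mixtures are needed.** Let $T_1$ be the compact metrizable space of finite and infinite binary words. Let $[\tau]$ be the set of extensions of a finite word $\tau$. For finite $x$, let $\lambda_x$ be the law of $x$ followed by infinitely many fair coin tosses. For infinite $x$, let $\lambda_x=\delta_x$. The columns are the pairs $(\tau,k)$ with $k\ge1$, and

$$p_1(x,(\tau,k))=\lambda_x[\tau]-2^{-|x|}/k,\qquad 2^{-\infty}=0.$$

All sections are continuous. The countable set of columns can be given a compact metrizable topology.

Each finite word $\sigma$ is dominated by the even mixture of $\sigma0$ and $\sigma1$. Each infinite word attains the maximal payoff 1 in some column, so it is undominated.

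A probability $\nu$ on the infinite words dominates the empty word if and only if $\nu[\tau]\ge2^{-|\tau|}$ for all $\tau$. This forces $\nu$ to be the coin-tossing measure. If only finitely or countably supported mixtures are allowed, the empty word can thus either be removed or be left as the only surviving finite word. Order independence then fails.

**Example 3: the survivors can be nonmeasurable.** Let $V\subset[0,1]$ be nonmeasurable, $T_1=[0,1]\cup\{2\}$ and $T_2=[0,1]$. Put $p_1(2,y)=1/2$. For $x\in[0,1]$, put $p_1(x,y)=1$ if $x=y\in V$, and $0$ otherwise. This game is compact own-usc, and the surviving rows are $V\cup\{2\}$.

**Example 4: elimination can take any ordinal number of rounds.** Let $T_1=T_2=[0,\gamma]$ for an ordinal $\gamma$. A player choosing $x$ against $y$ receives 1 if $x>y$ or $x=\gamma$, and 0 otherwise. This game is compact own-usc. Its $\alpha$th iterate is $([\alpha,\gamma],[\alpha,\gamma])$ for every $\alpha\le\gamma$.

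## 7. Proof of Theorem 3

### 7.1 Upper bound

On a countable set, mixed strategies can be represented by probability vectors. The relation "$x$ is beaten by $A$ on $B$", with the game as a parameter, is Borel for PURE, analytic for MIX, and coanalytic for NBR.

An elimination sequence without idle steps is countable. It can be coded by a well-ordering of a subset of $\mathbb N$, with a restriction attached to each element. Order dependence says that there exist two codes of elimination sequences ending in different outcomes.

Being a well-ordering is coanalytic. The other requirements are countable Boolean combinations of analytic and coanalytic conditions. Hence order dependence is $\mathbf\Sigma^1_2$.

### 7.2 The game associated with a tree

Let $\mathcal N$ be the set of *nodes* $(\sigma,\tau)$, where $\sigma\in2^{<\mathbb N}$ and $\tau\in\mathbb N^{<\mathbb N}$ have equal length. Let $o$ be the root. For a tree $\Theta\subseteq\mathcal N$ containing $o$, and $y\in2^{\mathbb N}$, put

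$$\Theta(y)=\{(\sigma,\tau)\in\Theta:\sigma\text{ is a prefix of }y\}.$$

We use the standard normal form, which follows from the tree representation of coanalytic sets [7]. For every $\mathbf\Sigma^1_2$ set $Z\subseteq2^{\mathbb N}$, there is a continuous map $z\mapsto\Theta_z$ such that

$$z\in Z\iff\Theta_z(y)\text{ is well-founded for some }y\in2^{\mathbb N}.$$

It therefore suffices to construct, continuously in $\Theta$, a game that is order dependent exactly when some $\Theta(y)$ is well-founded.

**Rows.** The *ordinary* rows are:

- all nodes in $\mathcal N$;
- two rows $w$ and $\top$;
- the elements of disjoint *ladders* $\Lambda_a=\{\ell_{a,k}:k\ge0\}$, for $a\in(\mathbb N\times\{0,1\})\cup\{*\}$.

Ladders can only be removed one element at a time, a device familiar from transfinite elimination examples [1, 8].

For a node $v=(\sigma,\tau)$ of length $n+1$, put $\Lambda(v)=\Lambda_{n,\sigma(n)}$. Put $\Lambda(o)=\emptyset$. Let $\operatorname{ch}(v)$ be the set of immediate successors of $v$ that belong to $\Theta$.

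**Tests.** Each *test* $q$ has three sets $V_q,P_q,Q_q$ of ordinary rows.

| Test | $V_q$ | $P_q$ | $Q_q$ |
|---|---|---|---|
| $\mathrm{rung}(a,k)$, $k\ge1$ | $\{\ell_{a,k}\}$ | $\{\ell_{a,k-1}\}$ | $\{\ell_{a,k-1}\}$ |
| $\mathrm{bit}(n)$, $n\in\mathbb N$ | $\mathcal N$ | $\Lambda_{n,0}$ | $\Lambda_{n,1}$ |
| $\mathrm{node}(v)$, $v\in\mathcal N$ | $\{v\}\cup\Lambda(v)$ | $\operatorname{ch}(v)$ | $\Lambda_*$ |
| $\mathrm{guard}$ | $\{w\}$ | $\{o\}$ | $\{o\}$ |
| $\mathrm{last}$ | $\{w\}\cup\Lambda_*$ | $\{\top\}$ | $\{\top\}$ |

For each test $q$, add one further row $d_q$ and three columns $q,q',q''$.

**Payoffs.** Put $\rho=0$ on the nodes and on $w$. Put $\rho(\ell_{a,k})=\frac12-\frac1{k+3}$, and $\rho=\frac12$ on $\top$ and on all the $d_q$. Player 1 receives

$$p_1(x,q)=\rho(x)+\mathbf 1_{V_q}(x),\qquad p_1(x,q')=p_1(x,q'')=\rho(x).$$

Player 2 receives the following.

| Row | $q$ | $q'$ | $q''$ |
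|---|---|---|---|
| ordinary $x$ | $0$ | $1-3\cdot\mathbf 1_{P_q}(x)$ | $1-3\cdot\mathbf 1_{Q_q}(x)$ |
| $d_q$ | $0$ | $1$ | $1$ |
| $d_r$, $r\neq q$ | $-3$ | $-2$ | $-2$ |

The strategy sets are fixed countably infinite sets. Each payoff entry depends on the membership of at most one node in $\Theta$. So the construction is a continuous map into $\mathcal G$.

### 7.3 Which strategies can be removed

A strategy dominated by a surviving pure strategy is removable under all three criteria. A best response, among surviving strategies, to a finitely supported belief on surviving strategies is removable under none. Every case below is of one of these two kinds, so the analysis covers all three criteria.

The rows $\top$ and $d_q$ are best responses to every primed column. The columns $q'$ and $q''$ are best responses to $d_q$. By induction, none of these strategies is ever removed.

Fix a reachable restriction. Call a set of rows *dead* if none of its elements survives. The following rules apply to surviving strategies.

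**(R1)** *A test column $q$ is removable if and only if $P_q$ or $Q_q$ is dead.*

If $P_q$ is dead, then $q'$ dominates $q$. If $Q_q$ is dead, then $q''$ does. Otherwise, choose surviving $x\in P_q$ and $x'\in Q_q$. Against $(\delta_x+\delta_{x'}+\delta_{d_q})/3$, column $q$ earns 0. Every other column earns at most $(1+1-2)/3=0$.

In particular, $\mathrm{last}$ is never removed.

**(R2)** *The row $\ell_{a,k}$ is removable if and only if $k=0$ or $\mathrm{rung}(a,k)$ is gone.*

While its rung test survives, the row is a best response to that test. With (R1), this shows that $\ell_{a,k+1}$ survives as long as $\ell_{a,k}$ does. Every other set $V_q$ containing $\ell_{a,k}$ contains the whole ladder. So in the absence of the rung test, $\ell_{a,k+1}$ dominates $\ell_{a,k}$.

**(R3)** *A node $v$ is removable if and only if all bit tests are gone and, in addition, either $\mathrm{node}(v)$ is gone or $\Lambda(v)$ is not dead.*

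The row $v$ is a best response to any bit test. Suppose all bit tests are gone. If $\mathrm{node}(v)$ is gone, then $\top$ dominates $v$. Any survivor in $\Lambda(v)$ also dominates $v$. In the remaining case, $v$ is the best surviving response to $\mathrm{node}(v)$.

**(R4)** *The row $w$ is removable if and only if $\mathrm{guard}$ is gone and $\Lambda_*$ is not dead.*

Under these conditions any survivor in $\Lambda_*$ dominates $w$. Otherwise $w$ is the best surviving response to $\mathrm{guard}$ or to $\mathrm{last}$.

### 7.4 The outcomes

In an outcome every ladder is dead. Otherwise, by (R1) and (R2), its first surviving element or that element's rung test would be removable. By (R1), all rung, bit and node tests are then gone. By (R3) all nodes are gone, and hence so is $\mathrm{guard}$. Two outcomes can therefore differ only in whether they contain $w$.

Any ladder can be removed without touching other rows, by alternating (R2) and (R1). If $\Lambda_*$ is removed first, then $w$ survives forever by (R4). So the game is order dependent if and only if some elimination sequence removes $w$.

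*Suppose $\Theta(y)$ is well-founded.* Proceed as follows.

1. Remove all the ladders $\Lambda_{n,y(n)}$, and then all the bit tests.
2. Remove every node $v$ with $\Lambda(v)=\Lambda_{n,1-y(n)}$ for some $n$. This is allowed by (R3).
3. Remove the nodes of $\Theta(y)$ in order of their well-founded rank. When $v$ is reached, each element of $\operatorname{ch}(v)$ either was removed in step 2 or lies in $\Theta(y)$ and has smaller rank. So $\mathrm{node}(v)$ can be removed, and then $v$.
4. The root is now gone and $\Lambda_*$ is intact. Remove $\mathrm{guard}$, and then $w$.

*Conversely, suppose a sequence removes $w$* in passing from $S^\delta$ to $S^{\delta+1}$. By (R4) and (R1), $\Lambda_*$ is not dead in $S^\delta$, and the root was removed earlier.

Let $\beta$ be the first step at which any node is removed. By (R3), all bit tests are gone in $S^\beta$. By (R1), for each $n$ we can choose $y(n)$ such that $\Lambda_{n,y(n)}$ is dead in $S^\beta$.

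Suppose $\Theta(y)$ has an infinite branch. The branch contains the root. So there is a first step $\gamma$, with $\beta\le\gamma<\delta$, at which some node $v$ of the branch is removed.

In $S^\gamma$, the successor of $v$ on the branch survives, and so does an element of $\Lambda_*$. By (R1), $\mathrm{node}(v)$ has not been removed. Also, $\Lambda(v)$ is dead by the choice of $y$. This contradicts (R3). Hence $\Theta(y)$ is well-founded.

Order dependence is therefore $\mathbf\Sigma^1_2$-complete, and order independence is $\mathbf\Pi^1_2$-complete. ∎
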